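\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\ad{\mathbb A}
\newcommand\ball{\mathbb B}
\newcommand\alge{\mathfrak A}
\newcommand\oo{\mathcal O}
\newcommand\pp{\mathfrak p}
\newcommand\PG{\overline G}
\newcommand\uno{\mathbf 1}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\vol{vol}

\begin{document}

\title{Isospectral ball quotients of minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least volume of a pair of isospectral, non-isometric, closed
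complex hyperbolic surfaces. It is the least volume that any closed complex
hyperbolic surface can have. In fact, thirty fake projective planes fall into
thirteen isospectral pairs and one isospectral quadruple. The main step is to
show that, for the unitary group of a cubic division algebra, the spectrum does
not change when one class of maximal compact subgroups is replaced by the other
at a place that ramifies in the center. This gives isospectral maximal lattices
that are not locally conjugate.
\end{abstract}

\section{Introduction}

Let $\mathbb X$ be a symmetric space of non-compact type, and let $H$ be the
identity component of its isometry group. Two cocompact lattices $\Pi$ and
$\Pi'$ in $H$ are \emph{representation equivalent} if the representations
$L^2(\Pi\backslash H)$ and $L^2(\Pi'\backslash H)$ of $H$ are isomorphic. In
that case the Laplacians of $\Pi\backslash\mathbb X$ and
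$\Pi'\backslash\mathbb X$ have the same spectrum, on functions and on forms of
every degree. Two numbers can be attached to $\mathbb X$:
\begin{enumerate}
\item The least volume $V_1(\mathbb X)$ of a closed manifold
$\Pi\backslash\mathbb X$ with $\Pi\subseteq H$.
\item The least volume $V_2(\mathbb X)$ of two such manifolds that are
isospectral but not isometric.
\end{enumerate}
The problem of finding $V_2(\mathbb X)$ has been studied mainly for the real
hyperbolic spaces $\mathbb H^2$ and $\mathbb H^3$; see \cite{LV}, \cite{LL} and
(\cite{MR}, \S12.4). The small examples come from two constructions. That of
Vign\'eras \cite{Vig} uses arithmetic groups that are conjugate at every finite
place, and that of Sunada \cite{Sunada} uses two covers of one orbifold. Some
of the results are listed below.

{\footnotesize
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
Year & Ref. & $\mathbb X$ & Construction & Size of the pairs\\
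\hline\hline
1980 & \cite{Vig}, \cite{Vigbook} & $\mathbb H^2$ & Vign\'eras &
genus $100801$ (see \cite{LV})\\ \hline
1986 & \cite{Buser} & $\mathbb H^2$ & Sunada & genus $5$, genus $\geq7$\\ \hline
1987 & \cite{BT} & $\mathbb H^2$ & Sunada & genus $4$ and $6$\\ \hline
2014 & \cite{McR} & irreducible & Sunada & not optimized\\ \hline
2015 & \cite{LV} & $\mathbb H^2$ & Vign\'eras & genus $6$\\ \hline
2015 & \cite{LV} & $\mathbb H^3$ & Vign\'eras & volume $39.24\dots$\\ \hline
2024 & \cite{BP} & $\mathbb H^3$ & Vign\'eras &
orbifolds of volume $0.246\dots$\\ \hline
\end{tabular}
\]}%
No pair of genus two is known, and it is suspected that none exists \cite{LL}.
For comparison with the table, $V_1(\mathbb H^3)=0.94\dots$. As far as we know,
$V_2(\mathbb X)$ has not been determined for any irreducible $\mathbb X$.

Here we determine it for the complex hyperbolic plane $\ball$, for which
$H=\mathrm{PU}(2,1)$. We normalize the holomorphic sectional curvature to be
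$-1$. A closed quotient of $\ball$ with Euler number $e$ then has volume
$8\pi^2e/3$, and $e$ is a multiple of $3$ by Noether's formula and the relation
$c_1^2=3e$. The value $e=3$ is attained by the \emph{fake projective planes},
the quotients with Betti numbers $1,0,1,0,1$. Hence $V_1(\ball)=8\pi^2$.

Let $k$ be a totally real number field, let $\ell$ be a totally imaginary
quadratic extension of $k$, and let $\alge$ be a division algebra of degree $3$
over $\ell$ with an involution $*$ that induces the non-trivial automorphism of
$\ell/k$. We write $U$, $G$ and $\PG$ for its unitary, special unitary and
projective unitary groups, which are algebraic groups over $k$. We assume that
$G$ is $\mathrm{SU}(2,1)$ at one real place and is compact at the others, so
that $\PG(k)\subseteq H$. At a finite place $v$ that does not split in $\ell$,
the group $\PG(k)$ acts on a Bruhat--Tits tree $\mathcal T_v$. Let $\ad_f^v$ be
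the ring of finite adeles of $k$ away from $v$. We call
$\Delta\subseteq\PG(k)$ a \emph{$v$-congruence group} if it contains with finite
index the image of $G(k)\cap K^v$, for some compact open subgroup $K^v$ of
$G(\ad_f^v)$. Our results are the following:

\begin{Theorem}\label{th1}
Assume that the finite place $v$ ramifies in $\ell$, and let $\Delta$ be a
$v$-congruence group. Then the stabilizers in $\Delta$ of any two vertices of
$\mathcal T_v$ are representation equivalent cocompact lattices in
$\mathrm{PU}(2,1)$. They are isomorphic if and only if the distance between the
two vertices is even.
\end{Theorem}

\begin{Theorem}\label{th2}
We have $V_2(\ball)=V_1(\ball)=8\pi^2$. More precisely, there are thirty pairwise
non-isometric fake projective planes that can be arranged in thirteen pairs and
one quadruple, so that the fundamental groups in each of these fourteen
families are representation equivalent.
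\end{Theorem}

Two of the pairs consist of maximal lattices that are not locally conjugate, so
neither of the two classical constructions produces them. Cartwright and Steger
\cite{CS}, building on the work of Prasad and Yeung \cite{PY}, \cite{PYadd},
list fifty fake projective planes up to isometry. By Theorem \ref{th2} these
have at most $34$ different spectra. Our proofs do not use this list, and we
make no claim about its other twenty members.

The absence of endoscopy for unitary groups of division algebras is well known;
see Kottwitz \cite{Kottwitz} and Rogawski (\cite{Rog}, \S14.6). Proposition
\ref{blocks} is a version of this fact, and it plays the role that the absence
of selectivity \cite{CF} plays in the construction of Vign\'eras. Corollary
\ref{stable} is the geometric counterpart of the reducibility of a unitary
unramified principal series, whose two constituents form an $L$-packet
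(\cite{Keys}, and \cite{Rog}, \S12.2). We prove both statements directly, in
every residue characteristic. We have not found their consequences for
isospectrality in the literature.

\section{A uniformity principle}

Throughout this section $E/F$ is a quadratic extension of $p$-adic fields, $q$
is the order of the residue field of $F$, and $\ord$ is the normalized
valuation of $E$. We let $\omega$ be the quadratic character of $F^*$ whose
kernel is the group of norms from $E$, and we let $E^1$ be the group of elements
of norm $1$. Here $U\subseteq\mathrm{GL}_3(E)$ denotes the unitary group of the
form $\bar z_1z_3+\bar z_2z_2+\bar z_3z_1$, and $G=U\cap\mathrm{SL}_3(E)$. Every
non-degenerate hermitian form in three variables over $E$ is equivalent to a
multiple of this one. An element of $U$ with trace $\tau$ and determinant $d$
has characteristic polynomial $Y^3-\tau Y^2+d\bar\tau Y-d$.

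An element $\gamma\in U$ is \emph{regular} if this polynomial is separable. The
algebra $A=E[\gamma]$ is then stable under the adjoint involution, and we write
$A_0$ for the subalgebra of fixed elements. The centralizer of $\gamma$ in the
unitary group is the norm one torus $\widetilde T$ of $A/A_0$, so that
$H^1(F,\widetilde T)=A_0^*/N_{A/A_0}A^*$.

\begin{lemma}\label{classes}
The conjugacy classes of $U$ with the same characteristic polynomial as a regular
element $\gamma$ are parametrized by the finite group
$$D=\{c\in H^1(F,\widetilde T)\mid\omega(N_{A_0/F}\,c)=1\}.$$
If $A$ is a field there is only one such class.
\end{lemma}

\begin{proof}
The classes correspond to the elements of $H^1(F,\widetilde T)$ that become
trivial in the cohomology of the unitary group. Hermitian forms of a given rank
over $E$ are classified by their discriminant, and twisting by $c$ multiplies the
discriminant by $N_{A_0/F}\,c$. This proves the first statement. If $A$ is a
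field, then $\omega\circ N_{A_0/F}$ is the quadratic character of $A/A_0$, so
$D$ is trivial.
\end{proof}

The group $U$ acts on the Bruhat--Tits tree of $G$, for which we refer to
(\cite{Tits}, \S\S1.15, 2.10, 3.11). The group $G$ is transitive on edges, and
both groups have the same two orbits of vertices, which we call the two
\emph{kinds}. Adjacent vertices are of different kinds. The stabilizer of a
vertex in $G$ is doubly transitive on its neighbors.

When $q$ is odd, the vertices are the lattices $L\subseteq E^3$ with
$\pi L^\#\subseteq L\subseteq L^\#$, where $L^\#$ is the dual lattice and $\pi$
is a uniformizer of $E$. A vertex is of the first kind if $L=L^\#$, and of the
second kind if $L^\#/L$ has length two. In the second case the form induces a
pairing on the plane $L^\#/L$, and the neighbors correspond to its $q+1$
isotropic lines. If $E/F$ is ramified this pairing is symplectic, so the
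stabilizer in $U$ of a vertex of the second kind acts on its neighbors as
$\mathrm{PSL}_2(\F_q)$ acts on the projective line.

\begin{lemma}\label{onevertex}
Assume that $q$ is odd. If $x\in U$ and $\oo_E[x]$ is the ring of integers of a
cubic field extension of $E$, then $x$ fixes at most one vertex of each kind.
\end{lemma}

\begin{proof}
As in (\cite{Arenas}, \S2), identify $E^3$ with the field $E(x)$, so that the
$x$-stable lattices become fractional ideals. These are totally ordered by
inclusion. If $L\subseteq M$ are vertices of the same kind, the chain
$L\subseteq M\subseteq M^\#\subseteq L^\#$ shows that $L=M$.
\end{proof}

For the rest of this section \emph{we assume that $E/F$ is ramified}, and $q$ may
be even. We fix a unit $\epsilon\in\oo_F^*$ with $\omega(\epsilon)=-1$. Consider
the elements
$$n(z,y)=\begin{pmatrix}1&z&y\\0&1&-\bar z\\0&0&1\end{pmatrix},\qquad
s(a,u)=\begin{pmatrix}0&0&a\\0&u&0\\\bar a^{-1}&0&0\end{pmatrix}$$
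of $U$, where $y+\bar y+z\bar z=0$, $a\in E^*$ and $u\in E^1$. Let $N$ be the
group of all $n(z,y)$, let $N_m$ be the subgroup defined by $\ord y\geq m$, and
let $T_0$ be the group of diagonal matrices in $U$ with unit entries. The tree
contains a line with vertices $(o_m)_{m\in\Z}$ that is fixed pointwise by $T_0$.
Let $P_m$ be the stabilizer of $o_m$ in $U$, and let $I_m=P_{m-1}\cap P_m$. We
need the following standard facts, in which $s=s(a,u)$ and $\ord a=m$:
\begin{enumerate}
\item The element $s$ acts on the line as the reflection about $o_m$.
\item We have $N\cap P_m=N_m$. This group fixes $o_{m-1}$ and is transitive on
the other neighbors of $o_m$.
\item Multiplication $(s^{-1}N_{m+1}s)\times T_0\times N_m\to I_m$ is a
bijection that takes a product of Haar measures to a Haar measure.
\end{enumerate}

\begin{lemma}\label{density}
The image of a Haar measure of $N$ under $n(z,y)\mapsto y$ is a constant multiple
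of $\big(1+\omega(-\Tr_{E/F}y)\big)\,dy$, where $dy$ is a Haar measure of $E$.
Moreover $[N_m:N_{m+1}]=q$, and all the groups $P_m$ have the same volume.
\end{lemma}

\begin{proof}
A Haar measure of $N$ is obtained by integrating first over the affine line
$\Tr_{E/F}y=-z\bar z$, and then over $z\in E$. Since $|z|_E=|z\bar z|_F$, the norm
takes the additive Haar measure of $E$ to a multiple of the additive Haar measure
of $F$, restricted to the kernel of $\omega$. This gives the density. The
substitution $y\mapsto\epsilon y$ shows that $\omega(-\Tr_{E/F}y)$ has integral
zero over $\pi^m\oo_E$. Hence $\vol(N_m)$ is proportional to $q^{-m}$. By
fact~2, every vertex has $q+1$ neighbors. Therefore $[P_m:I_m]=q+1$, and the
groups $I_m$ are all conjugate.
\end{proof}

\begin{proposition}\label{uniform}
For every $m$, the map $g\mapsto(\tr g,\det g)$ takes the Haar measure of $U$,
restricted to $P_m\smallsetminus I_m$, to a Haar measure of the group
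$\oo_E\times E^1$.
\end{proposition}

\begin{proof}
Fix $s$ as above. By facts 1 and 2, the set $P_m\smallsetminus I_m$ is a disjoint
union of cosets $nsI_m=n(sI_m)n^{-1}$ with $n\in N_m$. It is therefore enough to
consider a uniformly distributed element of $sI_m$. By fact~3 it has the form
$n'stn''$, with $n'\in N_{m+1}$, $t\in T_0$ and $n''\in N_m$ independent and
uniform. This element is conjugate to $st\cdot n''n'$, and $n''n'$ is uniform in
$N_m$ and independent of $t$. We are reduced to the element
$$g=s(a,u)\,n(z,y),$$
where $a\in\pi^m\oo_E^*$, $u\in E^1$ and $n(z,y)\in N_m$ are independent and
uniform. Its determinant and trace are
$$d=-ua/\bar a,\qquad \tau=u+y/\bar a.$$
The variables $a$ and $d$ are again independent and uniform, and
$y=\bar a\tau+d\bar a^2/a$. For fixed $a$ and $d$, the condition $\ord y\geq m$
means that $\tau\in\oo_E$, and the Jacobian of $\tau\mapsto y$ depends only on
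$m$. By Lemma \ref{density}, the density of $(\tau,d)$ on $\oo_E\times E^1$ is
proportional to
$$\int_{\pi^m\oo_E^*}\Big(1+\omega\big(-\Tr_{E/F}(\bar a\tau+d\bar a^2/a)\big)
\Big)\,da.$$
Replacing $a$ by $\epsilon a$ multiplies the argument of $\omega$ by $\epsilon$.
The second summand thus has integral zero, and the density is constant.
\end{proof}

\begin{cor}\label{same}
For every measurable set $\mathcal C$ of cubic polynomials, the elements of $P_0$
and the elements of $P_1$ with characteristic polynomial in $\mathcal C$ form
sets of the same measure.
\end{cor}

\begin{proof}
The groups $I_0$ and $I_1$ are conjugate. Their complements in $P_0$ and $P_1$
have the same volume by Lemma \ref{density}, and Proposition \ref{uniform}
applies to both.
\end{proof}

For a regular element $\gamma$ with centralizer $T_\gamma$ in $G$, and a locally
constant function $\phi$ of compact support on $U$, put
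$$O_\gamma(\phi)=\int_{T_\gamma\backslash G}\phi(g^{-1}\gamma g)\,dg.$$
If $\gamma'$ has the same characteristic polynomial, the isomorphism
$E[\gamma]\to E[\gamma']$ that sends $\gamma$ to $\gamma'$ identifies their
centralizers, in $U$ and in $G$. We always use Haar measures that correspond
under this identification.

\begin{cor}\label{stable}
Let $\gamma_1,\dots,\gamma_r$ represent the conjugacy classes of $U$ with a given
separable characteristic polynomial. Then
$$\sum_{j=1}^rO_{\gamma_j}(\uno_{P_0})=\sum_{j=1}^rO_{\gamma_j}(\uno_{P_1}).$$
\end{cor}

\begin{proof}
Let $\phi=\uno_{P_0}-\uno_{P_1}$, let $\widetilde T_j$ be the centralizer of
$\gamma_j$ in $U$, and write $\widetilde O$ for orbital integrals taken over $U$.
Choose a compact open neighborhood $\Omega$ of $\gamma_1$ in $\widetilde T_1$
whose elements are regular and have pairwise different characteristic
polynomials. For $t\in\Omega$, let $t_j\in\widetilde T_j$ be the corresponding
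element. The classes with the characteristic polynomial of $t$ correspond to the
$U$-classes of embeddings of the algebra with involution $E[t]=E[\gamma_1]$ into
$M_3(E)$, so they are represented by $t_1,\dots,t_r$. We apply Corollary
\ref{same} to the characteristic polynomials of the elements of $\Omega$. By the
Weyl integration formula we obtain
$$\int_\Omega J(t)\sum_j\widetilde O_{t_j}(\phi)\,dt=0,$$
where the Jacobian $J(t)>0$ depends only on the characteristic polynomial. The
integrand is locally constant, so shrinking $\Omega$ gives
$\sum_j\widetilde O_{\gamma_j}(\phi)=0$.

Now $\det T_0=E^1$. Hence $\widetilde T_j\backslash U$ is the disjoint union of
$[E^1:\det\widetilde T_j]$ translates of the open subset
$T_{\gamma_j}\backslash G$ by elements of $T_0$. The function $\phi$ is invariant
under conjugation by $T_0$, so
$\widetilde O_{\gamma_j}(\phi)=C\,O_{\gamma_j}(\phi)$. The constant $C>0$ depends
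only on this index and on the measures induced on $U/G=E^1$ and on its open
subgroup $\widetilde T_j/T_{\gamma_j}$. Our identifications preserve
determinants, so $C$ is independent of $j$.
\end{proof}

\begin{example}
Let $q=3$. The stabilizers of the two kinds of vertices act on the four neighbors
as $\mathrm{PGL}_2(\F_3)\cong S_4$ and $\mathrm{PSL}_2(\F_3)\cong A_4$
respectively. Hence no automorphism of $U$ takes $P_0$ to $P_1$, although the
characteristic polynomial has the same distribution on both.
\end{example}

\section{Comparison of spectra}

We return to the notation of the introduction, and write $\ad$ for the adele ring
of $k$. Since $\alge$ is a division algebra, $G(k)\backslash G(\ad)$ is compact.
The group $G$ is simply connected and is not compact at infinity, so $G(k)$ is
dense in the group of finite adelic points, and $H^1(k,G)$ injects into the
product of the sets $H^1(k_w,G)$ over the real places $w$ (\cite{PR}, Thms.~7.12
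and 6.6). At a finite place $v$ that does not split in $\ell$ the algebra $\alge$
splits, and $U(k_v)$ is the group studied in \S2.

Every element of $\PG(k)$ is represented by some $x\in\alge^*$ with
$xx^*=a\in k^*$, and $ax/\Nrd x$ is then unitary. Hence $U(k)\to\PG(k)$ is
surjective, and the same holds over $k_v$. In particular $\PG(k)$ preserves the
kinds of vertices. The reduced norm induces a homomorphism
$\nu:\PG(k)\to\ell^*/\ell^{*3}$, whose kernel is the image of $G(k)$.

\begin{proposition}\label{blocks}
Let $\gamma\in U(k)$ be non-central, let $X\subseteq U$ be the variety of elements
with the same reduced characteristic polynomial, and let $v$ be a finite place
that does not split in $\ell$. The $G(k)$-conjugacy classes in $X(k)$ can be
partitioned into finite blocks with the following properties:
\begin{enumerate}
\item The members of a block are conjugate under $G(k_w)$ for every place
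$w\neq v$.
\item Each $U(k_v)$-conjugacy class in $X(k_v)$ contains exactly one member of
each block.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\alge$ is a division algebra of prime degree, $A=\ell(\gamma)$ is a cubic field
extension of $\ell$. It is stable under $*$, its fixed field $A_0$ is cubic over
$k$, and $A=A_0\ell$. Let $\widetilde T$ and $Z$ be the norm one tori of $A/A_0$
and $\ell/k$, regarded as $k$-groups, and let $T$ be the kernel of
$N_{A/\ell}:\widetilde T\to Z$. Then $X\cong G/T\cong U/\widetilde T$, so the
$G(k)$-classes in $X(k)$ are parametrized by the set
$$\mathcal K=\ker\big(H^1(k,T)\to H^1(k,G)\big).$$
The $U(k_v)$-class of an element of $\mathcal K$ is given by its image in the
group $D\subseteq H^1(k_v,\widetilde T)$ of Lemma \ref{classes}. Note that $D$ is
the kernel of $H^1(k_v,\widetilde T)\to H^1(k_v,Z)$.

Since $A_0$ is a field, class field theory for $A/A_0$ gives an exact sequence
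$$1\longrightarrow H^1(k,\widetilde T)\longrightarrow
\bigoplus_wH^1(k_w,\widetilde T)\longrightarrow\{\pm1\}.$$
The last map is the quadratic character of $A/A_0$, that is, the character of
$\ell/k$ composed with $N_{A_0/k}$. It is trivial on $D$. For every $\xi\in D$
there is therefore a unique class $c(\xi)\in H^1(k,\widetilde T)$ that equals
$\xi$ at $v$ and is trivial at all other places. Let $\sigma(\xi)\in H^1(k,T)$ be
its image under the homomorphism $\widetilde T\to T$ given by
$t\mapsto t^3/N_{A/\ell}(t)$. The map $\sigma$ is a homomorphism, and
$\sigma(\xi)$ is trivial at every $w\neq v$. Its image in
$H^1(k_v,\widetilde T)$ is $\xi^3=\xi$, because $\xi$ has trivial image in
$H^1(k_v,Z)$ and $\xi^2=1$.

By the Hasse principle for $G$, membership in $\mathcal K$ is decided at the real
places. Hence $\mathcal K$ is a union of cosets of $\sigma(D)$. These cosets are
the required blocks.
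\end{proof}

\begin{lemma}\label{isom}
An isometry of $\ball$ that conjugates one arithmetic subgroup of $\PG(k)$ onto
another belongs to $\PG(k)$.
\end{lemma}

\begin{proof}
The isometry is determined by the automorphism that it induces on the real
algebraic group $H$. This automorphism takes a Zariski dense set of $k$-points of
$\PG$ to $k$-points, so it is defined over $k$. Over $\ell$ we have
$\PG\cong\mathrm{PGL}_1(\alge)$, and an outer automorphism of this group defined
over $\ell$ would give an isomorphism $\alge\cong\alge^{\mathrm{op}}$ of
$\ell$-algebras. There is none, because $\alge$ has order $3$ in the Brauer
group. The automorphism is therefore inner, and the inner automorphisms defined
over $k$ are the elements of $\PG(k)$.
\end{proof}

We next recall the lattices of Prasad and Yeung (\cite{PY}, \S\S5 and 9, and
\cite{PYadd}). In each row of the table below, $k$ has a single place over $p$.
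This place splits in $\ell$, and $\alge$ ramifies exactly at the two places of
$\ell$ above it. We fix one such algebra with involution for each field $\ell$.
We choose a coherent collection of maximal parahoric subgroups of the groups
$G(k_w)$, that is, a vertex in each building. At the places that ramify in $\ell$
this vertex may be of either kind. At the other places not above $p$ it is
hyperspecial, except at the inert prime $r$, when one is listed, where it is of
the second kind. Let $\Gamma$ be the stabilizer of the collection in $\PG(k)$,
and let $\Lambda=\Gamma\cap\ker\nu$ be the image of its stabilizer in $G(k)$. The
last column gives the orbifold Euler number of $\Lambda\backslash\ball$, which
does not depend on the kinds chosen at the ramified places.

{\footnotesize
\[
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Row & $k$ & $\ell$ & $p$ & $r$ & Finite places ramified in $\ell$ & $e(\Lambda)$\\
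\hline\hline
1 & $\Q$ & $\Q(\sqrt{-1})$ & $5$ & & $2$ & $3$\\ \hline
2 & $\Q$ & $\Q(\sqrt{-2})$ & $3$ & & $2$ & $3$\\ \hline
3 & $\Q$ & $\Q(\sqrt{-7})$ & $2$ & & $7$ & $3/7$\\ \hline
4 & $\Q$ & $\Q(\sqrt{-7})$ & $2$ & $3$ & $7$ & $3$\\ \hline
5 & $\Q$ & $\Q(\sqrt{-7})$ & $2$ & $5$ & $7$ & $9$\\ \hline
6 & $\Q$ & $\Q(\sqrt{-15})$ & $2$ & & $3$ and $5$ & $3$\\ \hline
7 & $\Q$ & $\Q(\sqrt{-23})$ & $2$ & & $23$ & $9$\\ \hline
8 & $\Q(\sqrt5)$ & $k(\sqrt{-3})$ & $2$ & & the place over $3$ & $3$\\ \hline
9 & $\Q(\sqrt2)$ & $k\big(\sqrt{-7+4\sqrt2}\big)$ & $2$ & & one place over $17$ &
$3$\\ \hline
\end{tabular}
\]}%
Besides these Euler numbers, we take two facts from the same papers. First,
$[\Gamma:\Lambda]=3$ in rows 1 to 7. Second, $\Lambda$ is torsion-free except in
row 3, where its non-trivial elements of finite order have order $7$. In rows 4
to 7, a non-trivial element of finite order in $\Gamma$ therefore has order $3$.
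We also use Rogawski's theorem that every congruence subgroup of $G(k)$ has first
Betti number zero (\cite{Rog}, Thm.~15.3.1).

\begin{lemma}\label{torsion}
In rows 5 and 7 the group $\Gamma$ is torsion-free. In rows 4 and 6, put
$\beta=(-3+\sqrt{-7})/4$ and $\beta=(1+\sqrt{-15})/4$ respectively. Then
$\nu(\Gamma)$ is generated by $\beta$, and every subgroup of order $3$ in $\Gamma$
is generated by the image of an element $x\in U(\Q)$ with $x^3=\beta$. For such
an element, with $E=\ell\otimes\Q_3$, the ring $\oo_E[x]$ is the ring of integers
of a cubic field extension of $E$.
\end{lemma}

\begin{proof}
Write $(2)=\pp\bar\pp$. Let $x\in U(\Q)$ represent an element of $\Gamma$, and let
$b=\Nrd x$. Since $b\bar b=1$, the number $b$ is a unit at every non-split prime.
At an odd split prime, $x$ fixes a vertex in the building of $\mathrm{PGL}_3$, so
the valuations of $b$ are divisible by $3$. Thus
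$$(b)=(\pp/\bar\pp)^j\,\mathfrak a^3$$
with $\mathfrak a$ prime to $2$. If the image of $x$ has order $3$, its reduced
characteristic polynomial is $Y^3-b$. This polynomial is irreducible over
$\ell_\pp=\Q_2$, because $\alge_\pp$ is a division algebra. Every unit of $\Z_2$ is
a cube, so in that case $3\nmid j$.

In row 7 the class group has order $3$ and is generated by $\pp$. This forces
$3\mid j$, so there is no torsion. In rows 4, 5 and 6 the class number is $1$ or
$2$, the units are $\pm1$, and $(\beta)=(\pp/\bar\pp)^{\pm1}$, where we use the
same $\beta$ in rows 4 and 5. Hence $b\in\beta^{\pm j}\ell^{*3}$, which gives the
statement on $\nu(\Gamma)$. Note that $\beta\bar\beta=1$. If the image of $x$ has
order $3$, we can therefore arrange that $x^3=\beta$, by inverting $x$ if
necessary and multiplying it by a scalar of norm $1$.

In row 5 we have $\beta^2+\frac32\beta+1=0$, so $\beta$ has order $6$ in
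$\F_{25}^*$, and $Y^3-\beta$ is irreducible modulo $5$. An element with this
characteristic polynomial cannot preserve a chain
$5L^\#\subsetneq L\subsetneq L^\#$. Hence $\Gamma$ is torsion-free, as is also
shown in \cite{PYadd}.

In row 4 we have $1+\beta^2=-\frac32\beta$, so $-x^2-1$ is a root of the Eisenstein
polynomial $(Y+1)^3+\beta^2$ over $E$. In row 6 we have
$(\beta-1)^2=-\frac32\beta$, so $x-1$ is a root of the Eisenstein polynomial
$(Y+1)^3-\beta$ over $E$. This proves the last statement.
\end{proof}

\subparagraph{Proof of Theorem \ref{th1}}
The group $K^v$ has only finitely many conjugates under $\Delta$. Replacing it by
their intersection, we may assume that $\Delta$ normalizes it. The image
$\Delta^1$ of $G(k)\cap K^v$ is then a normal subgroup of finite index in
$\Delta$. By strong approximation $\Delta^1$ is transitive on the edges of
$\mathcal T_v$. Vertices at even distance therefore have conjugate stabilizers,
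and it is enough to consider the stabilizers $\Pi_0$ and $\Pi_1$ of $o_0$ and
$o_1$. For the same reason we can choose a finite set $\mathcal R\subseteq U(k)$
of representatives for $\Delta/\Delta^1$ that fix both $o_0$ and $o_1$. Put
$$K_i=K^v\times\big(P_i\cap G(k_v)\big),\qquad\Lambda_i=G(k)\cap K_i.$$
Then $\Pi_i$ is the disjoint union of the images of the sets $\delta\Lambda_i$
with $\delta\in\mathcal R$. In particular it is a cocompact arithmetic lattice.

Let $f\in C_c^\infty(H)$. Its trace on $L^2(\Pi_i\backslash H)$ is
$$\Theta_i(f)=\int_{\Pi_i\backslash H}\sum_{\gamma\in\Pi_i}f(h^{-1}\gamma h)\,dh.$$
Regard $f$ as a function on $U(k\otimes\mathbb R)$, and define functions on
$U(\ad)$ by
$$\phi_{\delta,i}=f\otimes\uno_{\delta K^v}\otimes\uno_{P_i}.$$
They are invariant under conjugation by $K_i$. An element of $\delta G(k)$ lies
in $\delta K^v\times P_i$ if and only if it lies in $\delta\Lambda_i$. By strong
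approximation,
$G(k)\backslash G(\ad)/K_i=\Lambda_i\backslash G(k\otimes\mathbb R)$, and
$G(k\otimes\mathbb R)\to H$ is surjective with compact kernel. It follows that
\begin{equation}\label{trace}
\Theta_i(f)=C\sum_{\delta\in\mathcal R}\int_{G(k)\backslash G(\ad)}
\sum_{\gamma\in\delta G(k)}\phi_{\delta,i}(g^{-1}\gamma g)\,dg.
\end{equation}
Once Haar measures are fixed, $C$ depends only on $|\mathcal R|$, on $\vol(K_i)$,
and on the kernel of $\Lambda_i\to H$. Both $o_0$ and $o_1$ have $q+1$ neighbors,
so $\vol(K_0)=\vol(K_1)$. The kernel consists of the central elements of
$G(k)\cap K^v$. Hence $C$ is independent of $i$.

Fix $\delta$, and split the inner sum in (\ref{trace}) into $G(k)$-conjugacy
classes. Only finitely many contribute, since the quotient and the support are
compact. A central element lies in both $P_0$ and $P_1$, so its contribution is
independent of $i$. A non-central element $\gamma$ is regular, and its centralizer
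$T_\gamma$ in $G$ is an anisotropic torus. Its class contributes
$$\vol\big(T_\gamma(k)\backslash T_\gamma(\ad)\big)\cdot
O^v_\gamma(f\otimes\uno_{\delta K^v})\cdot O_\gamma(\uno_{P_i}),$$
where $O^v_\gamma$ is the orbital integral over the places other than $v$.

Elements with the same characteristic polynomial have the same reduced norm, so
the non-central classes in $\delta G(k)$ are partitioned into the blocks of
Proposition \ref{blocks}. In one block the tori $T_\gamma$ are canonically
isomorphic over $k$, and we give them corresponding measures. The first factor is
then constant on the block. So is the second, by property 1 of the blocks. By
property 2 and Corollary \ref{stable}, the sum of the third factor over the block
is independent of $i$. We conclude that $\Theta_0(f)=\Theta_1(f)$ for all $f$. Both
representations are discrete sums with finite multiplicities, so they are
isomorphic by the linear independence of characters.

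Finally, suppose that $\Pi_0\cong\Pi_1$. By Mostow rigidity and Lemma \ref{isom},
$g\Pi_0g^{-1}=\Pi_1$ for some $g\in\PG(k)$. The group $\Lambda_i$ is dense in
$P_i\cap G(k_v)$, so it fixes no neighbor of $o_i$. Hence $o_i$ is the only vertex
fixed by $\Pi_i$, and $go_0=o_1$. This is impossible, since $g$ preserves kinds.
\qed

\subparagraph{Proof of Theorem \ref{th2}}
We list torsion-free lattices with Euler number $3$. Each contains the image of a
congruence subgroup of $G(k)$, so it has first Betti number zero and is the
fundamental group of a fake projective plane.

In (a) to (e) we apply Theorem \ref{th1} in the following way. Let $v$ be a ramified
place, and let $\Gamma^v$ be the stabilizer in $\PG(k)$ of the chosen vertices at
the places other than $v$. By strong approximation $\Gamma^v\cap\ker\nu$ is
transitive on the edges of $\mathcal T_v$, so it has index $[\Gamma:\Lambda]$ in
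$\Gamma^v$. Thus $\Gamma^v$ is a $v$-congruence group. Each of our lattices is
defined inside $\Gamma$ by conditions on $\nu$ and congruence conditions away from
$v$. The same conditions define a $v$-congruence group
$\Delta\subseteq\Gamma^v$, whose vertex stabilizers are the lattices obtained from
the two kinds of vertices at $v$. The kernel of the finite quotient of $\Gamma^v$
in which the conditions are expressed is transitive on edges. Hence $\Gamma$ maps
onto this quotient for either kind.

\smallskip
(a) In rows 1, 2, 4, 6, 8 and 9 take $\Lambda$. Row 6 has two ramified places, and
changing the kind at one of them at a time gives a quadruple. The other rows give
five pairs.

(b) In rows 5 and 7 take $\Gamma$. It has Euler number $9/3$ and is torsion-free by
Lemma \ref{torsion}. This gives two pairs.

(c) In row 3, the group $G(\Q_2)$ is the norm one group of a cubic division algebra
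over $\Q_2$, so it has a normal pro-$2$ subgroup of index $7$. Take the preimage of
this subgroup in $\Lambda$. It has index $7$ and contains no element of order $7$.
This gives one pair.

(d) In rows 4 and 6, the chosen vertex of $\mathcal T_3$ has four neighbors. The
image of $\Gamma$ in $S_4$ is doubly transitive, so it is $A_4$ or $S_4$. Take the
preimage of a Sylow $2$-subgroup of this image. It has index $3$ in $\Gamma$, and
$e(\Gamma)=1$. By Lemmas \ref{torsion} and \ref{onevertex}, an element of order $3$
in $\Gamma$ fixes at most one of the four neighbors. Its image then has order $3$,
so our subgroup is torsion-free. Changing the kind at $7$ in row 4, and at $5$ in
row 6, gives three pairs, since row 6 allows both kinds at $3$.

(e) In row 6, choose a vertex of the second kind at $3$. Its stabilizer $P$ in
$U(\Q_3)$ acts on the neighbors through $A_4$, which gives a homomorphism
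$\psi:P\to\Z/3\Z$ that is trivial on scalars. As $\psi$ is non-trivial on
$\Lambda$, the map
$$(\psi,\nu):\Gamma\to\Z/3\Z\times\langle\beta\rangle\cong(\Z/3\Z)^2$$
is surjective. Let $x,x'\in U(\Q)\cap P$ satisfy $x^3=x'^3=\beta$. By Lemma
\ref{classes} they are conjugate under $U(\Q_3)$. By Lemma \ref{onevertex} each
fixes only one vertex of the second kind, so the conjugating element lies in $P$.
Hence $\psi(x)=\psi(x')$. By Lemma \ref{torsion}, the elements of order $3$ in
$\Gamma$ thus map to non-zero elements of a single line in $(\Z/3\Z)^2$, and the
same line serves for both kinds at $5$. There are four lines. Take the preimage of
one that differs from this line and from the two coordinate axes. It is
torsion-free of index $3$, and changing the kind at $5$ gives one pair.

(f) The last pair comes from Sunada's construction. In row 3, choose a vertex of the
second kind at $7$, so that $\Lambda$ acts on its eight neighbors as
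$\mathrm{PSL}_2(\F_7)\cong\mathrm{GL}_3(\F_2)$. An element of order $7$ in $\Lambda$
generates $\Z_7[\zeta_7]$ locally, so by Lemma \ref{onevertex} its image has order
$7$. The stabilizers of a point and of a line in the Fano plane are non-conjugate
subgroups of order $24$ with isomorphic permutation representations. Their
preimages in $\Lambda$ are torsion-free of index $7$, and they are representation
equivalent by induction in stages.

\smallskip
We have found one quadruple and $5+2+1+3+1+1=13$ pairs. It remains to show that no
two of the thirty surfaces are isometric. The field $\ell$ is an invariant of the
commensurability class, so we may compare lattices in the same group $\PG(k)$. By
Lemma \ref{isom}, an isometry is induced by some $g\in\PG(k)$.

At every non-split place, each of our lattices fixes the chosen vertex and none of
its neighbors. In (d) at $3$ and in (f) at $7$ this is because the images of the
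lattices are not contained in a point stabilizer, as their orders show. In all
other cases the image is doubly transitive by strong approximation. So the chosen
vertex is the only fixed vertex, and $g$ must match these vertices. Two isometric
surfaces in the list therefore come from the same row and the same choice of kinds.
We may take them to lie in the same group $\Gamma$, and then $g$ fixes the chosen
vertices.

Only rows 3, 4 and 6 contribute more than one lattice to a given $\Gamma$. In rows 4
and 6, the lattice (d) is the only one that acts on the neighbors at $3$ as a
$2$-group, while $\nu$ is trivial on (a) and non-trivial on (e). In row 3, with a
vertex of the second kind at $7$, the images of (c) and of the two lattices (f) are
pairwise non-conjugate subgroups of $\mathrm{PSL}_2(\F_7)$, and $g$ acts on the
neighbors through this group. This completes the proof. \qed

\begin{example}
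The lattices in (b) are maximal discrete groups of isometries of $\ball$. Indeed, a
discrete group containing $\Gamma$ contains it with finite index, so it lies in
$\PG(k)$ by Lemma \ref{isom} and has a fixed point in every building. This point
is fixed by $\Lambda$, so it is the chosen vertex. The two fake projective planes
of row 7 therefore cover no common orbifold, and their fundamental groups are not
locally conjugate at $23$. They are isospectral nonetheless.
\end{example}

\begin{thebibliography}{xx}

\bibitem{Arenas}
{\sc L. Arenas-Carmona}, \textit{Maximal selectivity for orders in fields},
J. Number Theory \textbf{132} (2012), 2748--2755.

\bibitem{BP}
{\sc A. Bartel} and {\sc A. Page}, \textit{Vign\'eras orbifolds: isospectrality,
regulators, and torsion homology}, arXiv:2407.07240.

\bibitem{BT}
{\sc R. Brooks} and {\sc R. Tse}, \textit{Isospectral surfaces of small genus},
Nagoya Math. J. \textbf{107} (1987), 13--24.

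\bibitem{Buser}
{\sc P. Buser}, \textit{Isospectral Riemann surfaces}, Ann. Inst. Fourier
\textbf{36} (1986), no.~2, 167--192.

\bibitem{CS}
{\sc D.I. Cartwright} and {\sc T. Steger}, \textit{Enumeration of the 50 fake
projective planes}, C. R. Acad. Sci. Paris, Ser. I \textbf{348} (2010), 11--13.

\bibitem{CF}
{\sc T. Chinburg} and {\sc E. Friedman}, \textit{An embedding theorem for
quaternion algebras}, J. London Math. Soc. (2) \textbf{60} (1999), 33--44.

\bibitem{Keys}
{\sc D. Keys}, \textit{Principal series representations of special unitary groups
over local fields}, Compositio Math. \textbf{51} (1984), 115--130.

\bibitem{Kottwitz}
{\sc R.E. Kottwitz}, \textit{On the $\lambda$-adic representations associated to
some simple Shimura varieties}, Invent. Math. \textbf{108} (1992), 653--665.

\bibitem{LL}
{\sc E.A. Lauret} and {\sc B. Linowitz}, \textit{The spectral geometry of
hyperbolic and spherical manifolds: analogies and open problems},
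arXiv:2305.10950.

\bibitem{LV}
{\sc B. Linowitz} and {\sc J. Voight}, \textit{Small isospectral and nonisometric
orbifolds of dimension 2 and 3}, Math. Z. \textbf{281} (2015), 523--569.

\bibitem{MR}
{\sc C. Maclachlan} and {\sc A.W. Reid}, \textit{The arithmetic of hyperbolic
3-manifolds}, Grad. Texts in Math. \textbf{219}, Springer, New York, 2003.

\bibitem{McR}
{\sc D.B. McReynolds}, \textit{Isospectral locally symmetric manifolds}, Indiana
Univ. Math. J. \textbf{63} (2014), 533--549.

\bibitem{PR}
{\sc V. Platonov} and {\sc A. Rapinchuk}, \textit{Algebraic groups and number
theory}, Academic Press, Boston, 1994.

\bibitem{PY}
{\sc G. Prasad} and {\sc S.-K. Yeung}, \textit{Fake projective planes}, Invent.
Math. \textbf{168} (2007), 321--370.

\bibitem{PYadd}
{\sc G. Prasad} and {\sc S.-K. Yeung}, \textit{Addendum to ``Fake projective
planes''}, Invent. Math. \textbf{182} (2010), 213--227.

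\bibitem{Rog}
{\sc J.D. Rogawski}, \textit{Automorphic representations of unitary groups in three
variables}, Ann. of Math. Studies \textbf{123}, Princeton Univ. Press, 1990.

\bibitem{Sunada}
{\sc T. Sunada}, \textit{Riemannian coverings and isospectral manifolds}, Ann. of
Math. \textbf{121} (1985), 169--186.

\bibitem{Tits}
{\sc J. Tits}, \textit{Reductive groups over local fields}, Proc. Sympos. Pure
Math. \textbf{33}, part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Vig}
{\sc M.-F. Vign\'eras}, \textit{Vari\'et\'es riemanniennes isospectrales et non
isom\'etriques}, Ann. of Math. \textbf{112} (1980), 21--32.

\bibitem{Vigbook}
{\sc M.-F. Vign\'eras}, \textit{Arithm\'etique des alg\`ebres de quaternions},
Lecture Notes in Math. \textbf{800}, Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
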